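\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{\bf A short proof of uniqueness for continuity equations in Hilbert spaces with Sobolev drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Da Prato, Flandoli and R\"ockner on continuity equations in a Hilbert space whose drift is Sobolev with respect to a Gaussian measure. Both of its conclusions, the dense range condition and uniqueness, are obtained. We regularize the drift as well as the test function, which turns the commutator into a covariance. One Gaussian integration by parts then bounds it by an increment of the density times a difference quotient of the drift. The divergence of the drift never appears, and no Meyer, Riesz or maximal inequality is used. The argument applies to densities in $L^p$ and drifts in $W^{1,p/(p-1)}$ for every $p>1$, and the drift need not take values in the Cameron--Martin space.
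\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 35F05, 58D20, 60H07

\section{Introduction}

Consider a separable real Hilbert space $(H,\langle\cdot,\cdot\rangle,|\cdot|)$, a time $T>0$ and a Borel vector field $F:H_T\to H$, where $H_T:=[0,T]\times H$. This note concerns uniqueness for the continuity equation
\begin{equation}\label{e1.1}
\frac{d}{dt}\mu_t+\operatorname{div}(F(t,\cdot)\mu_t)=0,\qquad \mu_0=\zeta,
\end{equation}
in which $\zeta$ and the unknowns $\mu_t$ are Borel probability measures on $H$.

Solutions will have densities with respect to a fixed centered nondegenerate Gaussian measure $\mu$. Write $Q$ for its covariance, choose an orthonormal basis with $Qe_k=\lambda_ke_k$, $\lambda_k>0$, and put $x_k:=\langle x,e_k\rangle$ and $m:=dt\otimes\mu$. A function on $H_T$ is called \emph{cylindrical} if it equals $v(t,x_1,\dots,x_N)$ for some $N\in\N$ and $v\in C^1_b([0,T]\times\R^N)$. The cylindrical functions vanishing at $t=T$ form the test space $\mathcal D_T$. This space is dense in $L^r(m)$ for $1\le r<\infty$, by martingale convergence and the corresponding fact in $\R^N$. The weak form of \eqref{e1.1} is
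\begin{equation}\label{e1.2}
\int_0^T\!\!\int_H\mathcal K_Fu\,d\mu_t\,dt=-\int_Hu(0,\cdot)\,d\zeta\qquad\text{for all }u\in\mathcal D_T,
\end{equation}
where $\mathcal K_Fu:=\partial_tu+\langle F,Du\rangle$ and $D$ is the gradient in $x$ for the inner product of $H$.

Uniqueness for Sobolev drifts goes back to DiPerna and Lions \cite{DL89} in finite dimensions and to Ambrosio and Figalli \cite{AF09} on Wiener space. In the present setting, Da Prato, Flandoli and R\"ockner \cite[Theorem 2.3]{DFR14} showed that $\mathcal K_F(\mathcal D_T)$ is dense in $L^{p/(p-1)}(m)$, and hence that solutions with density in $L^p(m)$ are unique. They assume that $2<p<\infty$ and that $F$, $DF$ and $Q^{-1/2}F$ are $s$-integrable for some $s>p/(p-1)$. Their proof estimates the commutator of $\langle F,D\rangle$ with an Ornstein--Uhlenbeck semigroup. It uses moment bounds for Gaussian quadratic forms and an $L^s$ bound for the Gaussian divergence, which rests on Meyer's inequalities. The method is carried over to some non-Gaussian measures in \cite{DFR19}.

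Two other approaches have been found since. Ambrosio and Trevisan \cite{AT14} estimate the commutator by interpolating along the semigroup (see \cite{BCDJ26} for a recent Euclidean account). Under conditions on the divergence, they recover a large part of the theorem and admit some drifts with values outside the Cameron--Martin space $Q^{1/2}H$. Ambrosio, Bru\`e and Trevisan \cite{ABT18} derive a Lusin--Lipschitz inequality from the Riesz inequalities and the maximal theorem for semigroups. It gives quantitative stability of flows and, through the superposition principle, uniqueness of probability solutions. Density of the range amounts to uniqueness among \emph{signed} solutions, to which that principle does not directly apply.

The proof below needs none of these tools. We keep the duality scheme of \cite{DFR14}, which was in turn inspired by work on Fokker--Planck equations such as \cite{BDPR11}, and we change the commutator by smoothing the drift too. That a commutator with both factors smoothed is controlled by a product of two increments is the observation of Constantin, E and Titi \cite{CET94}. Cortopassi \cite{Co24} uses such a commutator for the continuity equation on the torus, but estimates it by reduction to the DiPerna--Lions lemma. What we add is a representation by three Gaussian vectors, in which the derivative can be removed from the test function without falling on the drift or on the density, with a constant independent of the dimension. The increment of the drift is then bounded by the rotation argument of Maurey and Pisier \cite{Pi86}; Gaussian rotations are also used in \cite{DFR14}.
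\medskip

To close this section we set up the smoothing operator. It is given by a Mehler formula, with angles chosen for convenience, since no semigroup property is needed. For $\epsilon>0$ define bounded diagonal operators by
\begin{equation}\label{e1.3}
\Theta e_k=\theta_ke_k,\quad\theta_k:=\min\Big\{\frac{\epsilon}{\sqrt{\lambda_k}},\frac\pi2\Big\},\qquad C:=\cos\Theta,\quad S:=\sin\Theta.
\end{equation}
Let $X,Z,Z'$ be independent random vectors with law $\mu$ on a probability space $(\Omega,\PP)$. For bounded Borel $\varphi$ with values in $\R$ or $H$, set
\[
P_\epsilon\varphi(x):=\E\,\varphi(Cx+SZ),\qquad Y:=CX+SZ,\qquad Y':=CX+SZ'.
\]
Exchanging $Y$ and $Y'$ does not change their joint law. By rotation invariance in each coordinate, for every $\tau\in[0,1]$ the pair
\begin{equation}\label{e1.4}
\begin{aligned}
X(\tau)&:=\cos(\tau\Theta)X+\sin(\tau\Theta)Z,\\
Z(\tau)&:=-\sin(\tau\Theta)X+\cos(\tau\Theta)Z
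\end{aligned}
\end{equation}
has law $\mu\otimes\mu$. In particular $Y=X(1)$ and $Y'$ have law $\mu$. Since $X=CY-SZ(1)$, and since $Z'$ is independent of $(X,Y)$,
\begin{equation}\label{e1.5}
\E[\varphi(X)\,|\,Y]=P_\epsilon\varphi(Y),\qquad \E[\varphi(Y')\,|\,X,Y]=P_\epsilon\varphi(X).
\end{equation}
On functions of $(t,x)$ the operator $P_\epsilon$ acts at fixed $t$. It maps $\mathcal D_T$ into itself, commutes with $\partial_t$, and satisfies $DP_\epsilon u=CP_\epsilon Du$ for $u\in\mathcal D_T$.

We abbreviate $\rho(t,Y)$ to $\rho(Y)$, and $\|\cdot\|_r$ denotes the $L^r$ norm for $m$ or for $dt\otimes\PP$, as appropriate. As $\epsilon\to0$ we have $C\to1$ and $S\to0$ strongly. Therefore $P_\epsilon f\to f$ pointwise and boundedly for $f\in\mathcal D_T$, and
\begin{equation}\label{e1.6}
\lim_{\epsilon\to0}\|\rho(Y)-\rho(Y')\|_p=0\qquad\text{for }\rho\in L^p(m),\ 1\le p<\infty.
\end{equation}
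Indeed, $Y,Y'\to X$, so \eqref{e1.6} holds for $\rho\in\mathcal D_T$ by dominated convergence. It extends by density because $\|\rho(Y)-\rho(Y')\|_p\le2\|\rho\|_p$.

\section{The main result and its reduction to a commutator estimate}

Throughout, $p\in(1,\infty]$ and $q\in[1,\infty)$ satisfy $1/p+1/q=1$.

\begin{Definition}\label{d2.1}
A \emph{solution} of \eqref{e1.1} is a family $(\mu_t)_{t\in[0,T]}$ of probability measures on $H$, measurable in $t$, for which $|F|$ is $\mu_t(dx)dt$-integrable and \eqref{e1.2} is satisfied. We write $\mathcal M_{F,\zeta,p}$ for the set of measures $\mu_t(dx)dt$ that come from solutions and have a density in $L^p(m)$.
\end{Definition}

The link between range and uniqueness is the one used in \cite{DFR14}.

\begin{Proposition}\label{p2.2}
Let $F\in L^q(m;H)$. If
\[
\mathcal K_F(\mathcal D_T)\text{ is dense in }L^q(m),\tag{$\mathcal R$}
\]
then $\mathcal M_{F,\zeta,p}$ has at most one element.
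\end{Proposition}

\begin{proof}
By \eqref{e1.2}, the difference of the densities of two elements is a function in $L^p(m)$ that annihilates $\mathcal K_F(\mathcal D_T)$. By $(\mathcal R)$ it is zero.
\end{proof}

Let $\mathcal V$ be the space of finite sums $G=\sum_ig_ie_i$ with cylindrical coefficients $g_i$. Derivatives of vector fields are always measured in the Hilbert--Schmidt norm $\|\cdot\|_{HS}$ of operators on $H$. As in \cite{DFR14}, the space $L^q([0,T];W^{1,q}(H;H,\mu))$ is the completion of $\mathcal V$ for the norm $(\|G\|_q^q+\|DG\|_q^q)^{1/q}$, regarded as a subspace of $L^q(m;H)$. So for each of its elements $F$ there are
\begin{equation}\label{e2.1}
F_n\in\mathcal V\quad\text{with}\quad\|F_n-F\|_q+\|DF_n-DF\|_q\to0.
\end{equation}
Nothing else about this space will be used.

\begin{Theorem}\label{t2.3}
Let $p\in(1,\infty)$ and $F\in L^q([0,T];W^{1,q}(H;H,\mu))$. Then $(\mathcal R)$ holds. Consequently $\mathcal M_{F,\zeta,p}$ has at most one element, for every $\zeta$.
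\end{Theorem}

Since $m$ is finite, the Sobolev space with exponent $s>q$ is contained in the one with exponent $q$. Hence Theorem \ref{t2.3} contains \cite[Theorem 2.3]{DFR14}.

For $u\in\mathcal D_T$, $F\in L^q(m;H)$ and $G\in\mathcal V$ define the commutator
\begin{equation}\label{e2.2}
B_\epsilon(u,F,G):=\langle F,DP_\epsilon u\rangle-P_\epsilon\langle CP_\epsilon G,Du\rangle.
\end{equation}
Let $\kappa_q$ be the $L^{\max\{q,2\}}$ norm of a standard real Gaussian variable, so that $\kappa_q=1$ for $q\le2$. The following estimate is proved in Section 3.

\begin{Proposition}\label{p2.4}
For all such $u,F,G$, all $\rho\in L^p(m)$ and all $\epsilon>0$,
\begin{multline*}
\Big|\int_{H_T}\rho\,B_\epsilon(u,F,G)\,dm\Big|\\
\le\sqrt2\,\|u\|_\infty\Big(\frac1\epsilon\|\rho\|_p\|F-G\|_q+\kappa_q\|\rho(Y)-\rho(Y')\|_p\|DG\|_q\Big).
\end{multline*}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{t2.3}]
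Suppose that $\rho\in L^p(m)$ annihilates $\mathcal K_F(\mathcal D_T)$. By the Hahn--Banach theorem it suffices to show that $\rho=0$.

Fix $f\in\mathcal D_T$, $\epsilon>0$ and $n\in\N$, and take $F_n$ from \eqref{e2.1}. The field $b:=CP_\epsilon F_n$ belongs to $\mathcal V$. For $N$ large, both $b$ and $f$ may thus be viewed as $C^1_b$ maps on $[0,T]\times\R^N$. The flow defined by $\partial_r\xi(r,t,x)=b(r,\xi(r,t,x))$, $\xi(t,t,x)=x$, is $C^1$ with bounded first derivatives. Hence
\[
u(t,x):=-\int_t^Tf(r,\xi(r,t,x))\,dr
\]
defines an element of $\mathcal D_T$ with
\[
\partial_tu+\langle CP_\epsilon F_n,Du\rangle=f,\qquad\|u\|_\infty\le T\|f\|_\infty.
\]
Apply $P_\epsilon$ to this equation to get
\begin{equation}\label{e2.3}
\mathcal K_F(P_\epsilon u)=P_\epsilon f+B_\epsilon(u,F,F_n).
\end{equation}
As $P_\epsilon u\in\mathcal D_T$, the left side is annihilated by $\rho$. So Proposition \ref{p2.4} bounds $|\int\rho\,P_\epsilon f\,dm|$ by
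\[
\sqrt2\,T\|f\|_\infty\Big(\frac1\epsilon\|\rho\|_p\|F-F_n\|_q+\kappa_q\|\rho(Y)-\rho(Y')\|_p\|DF_n\|_q\Big).
\]
Let $n\to\infty$, using \eqref{e2.1}, and then $\epsilon\to0$, using \eqref{e1.6}. We find $\int\rho f\,dm=0$ for every $f\in\mathcal D_T$, and so $\rho=0$.
\end{proof}

\begin{Remark}\label{r2.5}
Three hypotheses of \cite[Theorem 2.3]{DFR14} are absent from Theorem \ref{t2.3}: $p>2$, $s>q$, and $Q^{-1/2}F\in L^s(m;H)$. The last one excludes even the constant fields $h\in H\setminus Q^{1/2}H$. That uniqueness can hold without it is not a new observation; see \cite{AT14} and \cite{ABT18}.

The reason it is not needed here is the following. The commutator of \cite{DFR14} contains the term $P_\epsilon\langle F,Du\rangle$, in which $F$ and $Du$ are evaluated at the same point, so integration by parts produces the Gaussian divergence of $F$. In \eqref{e2.2} they are evaluated at different points, as formula \eqref{e3.1} below shows.
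\end{Remark}

\begin{Remark}\label{r2.6}
Theorem \ref{t2.3} is also true for $p=\infty$, $q=1$. In \eqref{e2.3} write
\[
B_\epsilon(u,F,F_n)=B_\epsilon(u,F-F_j,F_n-F_j)+B_\epsilon(u,F_j,F_j),
\]
and apply Proposition \ref{p2.4} with exponents $(\infty,1)$ to the first term and $(2,2)$ to the second. Then $|\int\rho\,P_\epsilon f\,dm|$ is at most $\sqrt2\,T\|f\|_\infty$ times
\[
\|\rho\|_\infty\Big(\frac1\epsilon\|F-F_n\|_1+2\|DF_n-DF_j\|_1\Big)+\|\rho(Y)-\rho(Y')\|_2\|DF_j\|_2.
\]
Now let $n\to\infty$, $\epsilon\to0$ and $j\to\infty$, in this order.
\end{Remark}

\section{Proof of Proposition \ref{p2.4}}

\subsection{A covariance formula for the commutator}

By the first identity in \eqref{e1.5} and $DP_\epsilon u=CP_\epsilon Du$,
\[
B_\epsilon(u,F,G)(Y)=\E\big[\langle F(Y)-P_\epsilon G(X),CDu(X)\rangle\,\big|\,Y\big].
\]
By the second identity we may replace $P_\epsilon G(X)$ by $G(Y')$. Multiplying by $\rho(Y)$ and integrating gives
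\begin{equation}\label{e3.1}
\int_{H_T}\rho\,B_\epsilon(u,F,G)\,dm=\int_0^T\E\big[\rho(Y)\langle F(Y)-G(Y'),CDu(X)\rangle\big]\,dt.
\end{equation}
All terms are integrable, since $G$ and $Du$ are bounded. Apart from $CDu(X)$, the integrand depends only on $(t,Y,Y')$, so we condition on $(Y,Y')$.

\begin{Lemma}\label{l3.1}
For $u\in\mathcal D_T$ there is a continuous map $w:H_T\to H$ such that
\[
\E[CDu(t,X)\,|\,Y,Y']=w(t,Y+Y'),\qquad|w|\le\frac{\sqrt2}{\epsilon}\,\|u\|_\infty.
\]
\end{Lemma}

\begin{proof}
Put $M:=C(1+C^2)^{-1}$, $R:=X-M(Y+Y')$ and $c_k:=\cos\theta_k$. The centered Gaussian triples $(X_k,Y_k,Y'_k)$ are independent for different $k$, and
\[
\E[X_kY_k]=\lambda_kc_k,\qquad\E[(Y_k+Y'_k)Y_k]=\lambda_k(1+c_k^2).
\]
Thus $R_k$ is uncorrelated with $Y_k$ and, by symmetry, with $Y'_k$. It follows that $R$ is independent of $(Y,Y')$. Its coordinates are independent centered Gaussian variables with variances
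\[
\sigma_k^2=\E[R_kX_k]=\lambda_k\Big(1-\frac{2c_k^2}{1+c_k^2}\Big)=\frac{\lambda_k\sin^2\theta_k}{1+c_k^2}>0.
\]
So the asserted identity holds with $w(t,y):=C\,\E\,Du(t,My+R)$. Gaussian integration by parts in the single variable $R_k$ yields
\[
\langle w(t,y),e_k\rangle=\frac{c_k}{\sigma_k}\,\E\Big[u(t,My+R)\,\frac{R_k}{\sigma_k}\Big].
\]
The variables $R_k/\sigma_k$ are orthonormal in $L^2(\PP)$, so Bessel's inequality gives $|w|\le\|u\|_\infty\sup_k(c_k/\sigma_k)$. If $\theta_k=\pi/2$, then $c_k=0$. Otherwise $\sqrt{\lambda_k}\,\theta_k=\epsilon$, and $\tan\theta_k\ge\theta_k$ gives
\[
\frac{c_k}{\sigma_k}\le\frac{\sqrt2}{\sqrt{\lambda_k}\,\tan\theta_k}\le\frac{\sqrt2}{\epsilon}.
\]
This proves the bound.
\end{proof}

In \eqref{e3.1} replace $CDu(X)$ by $W:=w(t,Y+Y')$, and split $F(Y)-G(Y')$ into $(F-G)(Y)$ and $G(Y)-G(Y')$. Exchanging $Y$ and $Y'$ preserves their joint law, fixes $W$, and changes the sign of $G(Y)-G(Y')$. Therefore
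\begin{multline}\label{e3.2}
\int_{H_T}\rho\,B_\epsilon(u,F,G)\,dm=\int_0^T\E\big[\rho(Y)\langle(F-G)(Y),W\rangle\big]\,dt\\
+\frac12\int_0^T\E\big[(\rho(Y)-\rho(Y'))\,\langle G(Y)-G(Y'),W\rangle\big]\,dt.
\end{multline}

\subsection{Estimate of the commutator}

It remains to see that the increment of $G$ compensates the factor $1/\epsilon$ in the bound for $W$. This is the Maurey--Pisier argument.

\begin{Lemma}\label{l3.2}
For $G\in\mathcal V$ we have $\|G(Y)-G(Y')\|_q\le2\kappa_q\,\epsilon\,\|DG\|_q$.
\end{Lemma}

\begin{proof}
The path $X(\tau)$ in \eqref{e1.4} runs from $X$ to $Y$ with velocity $\Theta Z(\tau)$, so
\[
G(Y)-G(X)=\int_0^1DG(X(\tau))\,\Theta Z(\tau)\,d\tau.
\]
Each pair $(X(\tau),Z(\tau))$ has the law of $(X,Z)$. Hence Minkowski's inequality gives $\|G(Y)-G(X)\|_q\le\|DG(X)\Theta Z\|_q$.

For a fixed operator $A$ of finite rank, $\Gamma:=A\Theta Z$ is a centered Gaussian vector with
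\[
\E|\Gamma|^2=\sum_k\lambda_k\theta_k^2\,|Ae_k|^2\le\epsilon^2\|A\|_{HS}^2.
\]
Moreover $(\E|\Gamma|^q)^{1/q}\le\kappa_q(\E|\Gamma|^2)^{1/2}$. For $q\le2$ this is H\"older's inequality. For $q>2$, write $|\Gamma|^2=\sum_ja_j\gamma_j^2$ with $a_j\ge0$ and standard Gaussian variables $\gamma_j$, and use the triangle inequality in $L^{q/2}(\PP)$.

Since $Z$ is independent of $X$, we may apply this with $A=DG(t,X)$ and obtain $\|G(Y)-G(X)\|_q\le\kappa_q\,\epsilon\,\|DG\|_q$. The same bound holds with $Y'$ in place of $Y$, and the lemma follows.
\end{proof}

Finally, H\"older's inequality and Lemma \ref{l3.1} bound the absolute value of \eqref{e3.2} by
\[
\frac{\sqrt2}{\epsilon}\,\|u\|_\infty\Big(\|\rho\|_p\|F-G\|_q+\frac12\|\rho(Y)-\rho(Y')\|_p\,\|G(Y)-G(Y')\|_q\Big).
\]
Inserting Lemma \ref{l3.2} proves Proposition \ref{p2.4}.\qed

\end{document}
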